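\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SC}{\mathcal{S}(0,1)}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Pred}{P_{\mathrm{red}}}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

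\begin{center}
{\bf LOCAL SEMICIRCULAR LIMITS FOR FREE U--STATISTICS:}\\
{\bf A FOURTH MOMENT THEOREM FOR DENSITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We prove a local limit theorem for degenerate U--statistics of any fixed order in arbitrary freely independent variables. If the variance is one and the influences tend to zero, then weak convergence to the semicircular law forces the laws to be eventually absolutely continuous, with uniformly convergent densities. The variables may be discrete, and no moment beyond the second is assumed. In particular, convergence of the fourth moment to $2$ is sufficient, and we obtain fourth moment bounds in total variation and in the uniform norm whose exponents cannot be improved in general. The result is a free version of de Jong's theorem and a nonlinear version of the superconvergence phenomenon of Bercovici and Voiculescu. It applies to free Poisson and Wigner integrals of all square--integrable kernels. Two steps may be useful elsewhere: (i) a dimension count in free products, which bounds the action of a polynomial on an arbitrary vector from below, and (ii) a bound on every chaotic component of the resolvent, uniform up to the real axis.}

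\section{Introduction}

Let $S$ be a semicircular random measure and $\hat N$ a centered free Poisson measure, both with Lebesgue control, on a tracial $W^*$--probability space $(\A,\varphi)$. For a square--integrable kernel $f$ in $q$ variables, we write $I_q^S(f)$ and $I_q^{\hat N}(f)$ for the corresponding multiple integrals (see \cite{BS,BP}). The standard semicircular law is denoted by $\SC$, and its density by $p_{\rm sc}(x)=(2\pi)^{-1}\sqrt{(4-x^2)_+}$.

\medskip

\noindent Our starting point is the following free version of the fourth moment theorem of Nualart and Peccati \cite{NP}. It is due to Kemp, Nourdin, Peccati and Speicher for $S$, and to Bourguin and Peccati for $\hat N$.

\begin{theorem}[See \cite{KNPS,BP}]\label{t:old}
Fix $q\ge2$ and $\mathfrak M\in\{S,\hat N\}$, and let $f_n$ be mirror symmetric kernels of unit norm. If $\mathfrak M=\hat N$, suppose that the sequence is tamed. Then the moments of $I_q^{\mathfrak M}(f_n)$ converge to those of $\SC$ if and only if $\varphi(I_q^{\mathfrak M}(f_n)^4)\to2$.
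\end{theorem}

\noindent Tameness means that each kernel is bounded with bounded support, and that all the associated diagram integrals stay bounded. On the Wigner chaos, Theorem \ref{t:old} was made quantitative in \cite{KNPS,BC} for a smooth distance, and by C\'ebron \cite{Ce}, who bounded the quadratic Wasserstein distance $W_2$ by $q^{3/4}(\varphi(F^4)-2)^{1/4}$. See \cite{CL} for sums of Wigner integrals, and \cite{DN,NPPS} for homogeneous sums of free variables.

\medskip

\noindent For {\it linear} functionals much more is known. Bercovici and Voiculescu \cite{BV} discovered that, in the free central limit theorem, the laws become absolutely continuous after finitely many steps and their densities converge uniformly. This {\it superconvergence} was extended to finite variance by Wang \cite{Wa}, and further developed in \cite{CG,BWZ,BHWZ}. The proofs rest on the $R$--transform or on subordination for free convolutions. For nonlinear functionals, regularity results include the absence of atoms \cite{SS,Mai} and the H\"older continuity of distribution functions \cite{BM}. On the classical Wiener chaos, Herry, Malicet and Poly \cite{HMP} proved that normal convergence implies convergence of the densities.

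\medskip

\noindent This paper addresses the following question: {\it does the free fourth moment theorem hold at the level of densities, and does it need a Brownian or Poisson structure at all?} We will see that it does hold for densities, and that freeness and small influences are enough.

\medskip

\noindent Let $\A_1,\dots,\A_m$ be free unital von Neumann subalgebras of $\A$. A {\it reduced word} of length $q$ is a product $x_1\cdots x_q$ of centered {\it letters} $x_i\in\A_{j_i}$, whose {\it indices} satisfy $j_i\ne j_{i+1}$. Let $\cH_q$ be the closed span of these words in $L^2(\A,\varphi)$. Its elements are the {\it free degenerate U--statistics of order $q$}. For $F\in\cH_q$, let $F^{[i,j]}$ be the orthogonal projection of $F$ onto the words whose $i$th letter has index $j$. As in \cite{DN}, we measure the influence of $\A_j$ by
\[
\Inf_j(F)=\sum_{i=1}^q\|F^{[i,j]}\|_2^2,\qquad\text{and we set}\qquad \iota(F)=\Big(\sum_j\Inf_j(F)^2\Big)^{1/2}.
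\]
If $\|F\|_2=1$, then $\max_j\Inf_j(F)\le\iota(F)\le(q\max_j\Inf_j(F))^{1/2}$. For a self--adjoint $F$ with unit variance and law $\mu_F$, put
\[
\delta(F)=\iota(F)+\min\big\{\,|\varphi(F^4)-2|\,,\ W_2(\mu_F,\SC)\,\big\}^{1/2}.
\]
The fourth moment is allowed to be infinite. Throughout, $c_q$ and $C_q$ are positive constants that depend only on $q$ and may change from line to line.

\begin{theorem}\label{t:main}
Let $q\ge1$ be an integer.
\begin{itemize}
\item[\rm(A)] Every self--adjoint $F\in\cH_q$ with unit variance satisfies
\[
d_{TV}(\mu_F,\SC)\le C_q\,\delta(F).
\]
If $\delta(F)<c_q$, then $\mu_F$ is absolutely continuous, and its density satisfies
\[
\|p_F-p_{\rm sc}\|_{L^\infty(\R)}\le C_q\,\delta(F)^{1/2}.
\]
\item[\rm(B)] {\rm(Superconvergence)} Let $F_n$ be self--adjoint free degenerate U--statistics of order $q$, with unit variance and $\max_j\Inf_j(F_n)\to0$. The subalgebras may depend on $n$. Then $\mu_{F_n}\to\SC$ weakly if and only if $\mu_{F_n}$ is absolutely continuous for large $n$ and $\|p_{F_n}-p_{\rm sc}\|_{L^\infty(\R)}\to0$. This is the case whenever $\varphi(F_n^4)\to2$.
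\item[\rm(C)] {\rm(Multiple integrals)} Parts {\rm(A)} and {\rm(B)} hold for $I_q^{\hat N}(f)$ and $I_q^S(f)$, for all mirror symmetric kernels $f$ of unit $L^2$ norm, with the influences replaced by zero.
\end{itemize}
\end{theorem}

\noindent The classical model for this statement is the theorem of de Jong \cite{dJ}, which D\"obler and Peccati \cite{DP} quantified in the Wasserstein distance in terms of the fourth cumulant and the maximal influence. The conclusions of Theorem \ref{t:main} are false in that setting. A U--statistic of random signs takes finitely many values, and a classical Poisson integral of a kernel with bounded support has an atom.

\medskip

\noindent The influence term cannot be dropped, since $\cH_1$ contains variables with any centered law of unit variance. The powers of the fourth cumulant in Part (A) are optimal for $q=1,2$ (Remark \ref{r:sharp}). We make no such claim for the powers of $W_2$, nor for the constants, which grow exponentially with $q$.

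\medskip

\noindent We prove Theorem \ref{t:main} by showing that the Cauchy transform of $F$ almost solves the equation $G^2-\zeta G+1=0$, {\it with an error that does not depend on the distance from $\zeta$ to the real axis}. The operator norm of $F$ is not under control, so one cannot expand in moments or cumulants. There are two main steps:
\begin{itemize}
\item[--] In Section \ref{ss:res} we bound all the chaotic components of the resolvent. This relies on a dimension count for the spaces that words of bounded length generate from an arbitrary vector. The combination of finite rank commutators with von Neumann dimensions is in the spirit of Linnell's work on the Atiyah conjecture \cite{Li}; see also \cite{SS}.
\item[--] In Section \ref{ss:eq} we derive the approximate equation by commuting an annihilation operator with right multiplication by $F$. The errors are controlled by matrix norms of the kind used by Ricard and Xu \cite{RX}.
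\end{itemize}

\noindent The plan is as follows. Section 2 collects preliminaries, and Section 3 describes the algebra of reduced words. Section 4 states the two steps above and deduces the limit theorems. Section 5 treats multiple integrals and homogeneous sums. The two steps are proved in Section 6.

\section{Elements of free probability}

We refer to \cite{VDN} for free products and to \cite{PX} for non--commutative $L^p$ spaces.

\medskip

\noindent{\bf Norms and laws.} The state $\varphi$ is faithful, normal and tracial. We write $\|\cdot\|_p$ for non--commutative $L^p$ norms, so that $\|\cdot\|_\infty$ is the operator norm, and $\langle x,y\rangle=\varphi(y^*x)$. The same notation is used for matrices with entries in a tracial algebra, with respect to $\varphi\otimes\Tr$. Elements of these $L^2$ spaces are closed affiliated operators, and H\"older's inequality holds. A self--adjoint $F\in L^2$ has a law $\mu_F$, and $W_2(\mu_F,\mu_{F'})\le\|F-F'\|_2$ (see \cite{BiV}). We use $d_{TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$.

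\medskip

\noindent{\bf Cauchy transforms.} For $\zeta\in\C\setminus\R$, set $G_F(\zeta)=\varphi((\zeta-F)^{-1})$. By the resolvent identity, $G_F(\zeta)$ is continuous in $F\in L^2$. If $|G_F|\le K$, then $G_F$ has boundary values almost everywhere, and $\mu_F$ is absolutely continuous with density $\pi^{-1}|{\rm Im}\,G_F(x+i0)|\le K/\pi$.

\begin{lemma}\label{l:stab}
Suppose that $G=G_F$ is bounded and $|G(\zeta)^2-\zeta G(\zeta)+1|\le\varepsilon$ on $\C\setminus\R$. Then $\|p_F-p_{\rm sc}\|_{L^\infty(\R)}\le\sqrt\varepsilon/\pi$ and $d_{TV}(\mu_F,\SC)\le2\varepsilon$.
\end{lemma}
\pf Let $w=G(x+i0)-x/2$, and let $w_0$ be a square root of $x^2/4-1$. Then $\pi p_F(x)=|{\rm Im}\,w|$ and $\pi p_{\rm sc}(x)=|{\rm Im}\,w_0|$. We have $|w-w_0|\,|w+w_0|\le\varepsilon$, and the larger factor is at least $|w_0|$. Hence
\[
\pi|p_F(x)-p_{\rm sc}(x)|\le\min_\pm|w\pm w_0|\le\min\Big\{\sqrt\varepsilon,\ \frac{2\varepsilon}{\sqrt{|4-x^2|}}\Big\}.
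\]
It remains to note that $d_{TV}(\mu_F,\SC)=\int_{-2}^2(p_{\rm sc}-p_F)_+\,dx$.\qed

\noindent{\bf Reduced words.} We may assume that $\A_1,\dots,\A_m$ generate $\A$. Write $x^\circ=x-\varphi(x)1$, $\HH_j=L^2(\A_j)\ominus\C1$ and $\HH=\bigoplus_j\HH_j$. By freeness, the map $x_1\cdots x_k\mapsto x_1\otimes\cdots\otimes x_k$ identifies $\cH_k$ with a subspace of $\HH^{\otimes k}$, and
\[
H:=L^2(\A,\varphi)=\bigoplus_{k\ge0}\cH_k,\qquad\cH_0=\C1.
\]
Let $P_k$ be the projection of $H$ onto $\cH_k$, and $\Pred$ the projection of $\bigoplus_k\HH^{\otimes k}$ onto $H$. We denote by $\EE_k\subset\A$ the algebraic span of the reduced words of length $k$, and set $\EE_{\le k}=\EE_0+\dots+\EE_k$. The union of these spaces is the algebra generated by the $\A_j$.

Let $E_j$ be the projection of $H$ onto the words whose first letter has index $j$, and let $e_j=1-E_j$. The $E_j$ are mutually orthogonal. Multiplication identifies $L^2(\A_j)\otimes e_jH$ with $H$ as a left $\A_j$--module, and
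\begin{equation}\label{e:span}
{\rm span}\ \A_j\EE_{\le k}=\EE_{\le k}+E_j\EE_{k+1}.
\end{equation}

\noindent{\bf Projections of fixed length.} We will use the following theorem of Ricard and Xu \cite[Section 3]{RX}: for $q\ge1$,
\begin{equation}\label{e:RX}
\|P_qx\|_\infty\le4q\,\|x\|_\infty,\qquad x\in\A.
\end{equation}
By interpolation, $P_q$ is bounded on $L^4$. Consequently, $\EE_q$ is dense in $\cH_q\cap L^4$ for the $L^4$ norm.

\medskip

\noindent{\bf Dimension of modules.} We write $Q_Z$ for the projection onto the closure of a subspace $Z$, and $\|\cdot\|_{\HS}$ for the ordinary Hilbert--Schmidt norm. Let $\mathcal K$ be a Hilbert space. Regard the vectors of the left module $L^2(\A_j)\otimes\mathcal K$ as rows with entries in $L^2(\A_j)$. If $Z$ is a closed submodule, then $Q_Z$ is right multiplication by a projection matrix over $\A_j$. The trace of this matrix is the von Neumann dimension of $Z$. Equivalently,
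\begin{equation}\label{e:dim}
\dim_{\A_j}Z=\|eQ_Z\|_{\HS}^2,\qquad\text{where $e$ is the projection onto }1\otimes\mathcal K.
\end{equation}
A module generated by $r$ vectors has dimension at most $r$. The closure of the image of $Z$ under a bounded module map has dimension at most $\dim_{\A_j}Z$. See \cite[Chapter 1]{Lu}.

\section{The algebra of free U--statistics}

\subsection{Further notation}

Let $f\in\HH^{\otimes k}$. Choose orthonormal bases $(p)$ of $\HH^{\otimes i}$ and $(o)$ of $\HH^{\otimes(k-i)}$. We define the scalar matrix $\mA_i(f)$ by
\[
f=\sum_{p,o}\mA_i(f)_{p,o}\ p\otimes o.
\]
If instead $(p)$ is a basis of $\HH^{\otimes(i-1)}$, we define matrices $\mB_{i,j}(f)$ with entries in $\HH_j$ by
\[
f=\sum_j\sum_{p,o}p\otimes\mB_{i,j}(f)_{p,o}\otimes o,\qquad\text{and we set}\quad\mB_i(f)=\bigoplus_j\mB_{i,j}(f).
\]
The direct sum carries the sum of the traces $\varphi\otimes\Tr$. The $L^p$ norms of these matrices do not depend on the bases, and $\|\mA_i(f)\|_2=\|\mB_i(f)\|_2=\|f\|_2$. For $f\in\EE_q$, put
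\[
\alpha_i(f)=\|\mA_i(f)\|_4,\qquad\beta_i(f)=\|\mB_i(f)\|_4,\qquad
\Delta(f)=\sum_{i=1}^{q-1}\alpha_i(f)^2+\sum_{i=1}^q\beta_i(f)^2+\iota(f).
\]

\begin{lemma}\label{l:op}
For $g\in\EE_q$ and $1\le i\le q$, one has $\|\mB_i(g)\|_\infty\le\|g\|_\infty$.
\end{lemma}
\pf This is an easy part of the Khintchine inequality of \cite{RX}; here is the argument. Write $g^{[i,j]}$ as a finite sum $\sum p\,x_{po}\,o$ with centered $x_{po}\in\A_j$. Here the $p$ are orthonormal reduced words of length $i-1$ not ending with index $j$, and the $o$ are orthonormal reduced words of length $q-i$ not beginning with index $j$. Since $g$ is orthogonal to $\EE_{\le q-1}$, for $y_p,z_o\in\A_j$ we have
\[
\Big\langle g\sum_oo^*z_o,\sum_ppy_p\Big\rangle=\sum_{p,o}\langle g,\,p\,(y_pz_o^*)^\circ\,o\rangle=\sum_{p,o}\varphi(y_p^*x_{po}z_o).
\]
The claim follows, because $\|\sum py_p\|_2^2=\sum\|y_p\|_2^2$ and $\|\sum o^*z_o\|_2^2=\sum\|z_o\|_2^2$.\qed

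\noindent For $g\in\cH_k$, the {\it annihilation operator} $L_g$ on $\bigoplus_l\HH^{\otimes l}$ is given by $L_g(u\otimes v)=\langle u,g\rangle v$ for $u\in\HH^{\otimes k}$, and it vanishes on tensors of length less than $k$. It is bounded and maps $H$ into $H$.

\subsection{Product formula and fourth moment}

Let $u=u_k\cdots u_1$ and $v=v_1\cdots v_q$ be reduced words. By analogy with \cite{BP}, define
\begin{align*}
u\cont{r}v&=\prod_{l\le r}\varphi(u_lv_l)\ u_k\otimes\cdots\otimes u_{r+1}\otimes v_{r+1}\otimes\cdots\otimes v_q,\\
u\star_rv&=\prod_{l<r}\varphi(u_lv_l)\ u_k\otimes\cdots\otimes u_{r+1}\otimes(u_rv_r)^\circ\otimes v_{r+1}\otimes\cdots\otimes v_q,
\end{align*}
with the convention that $u\star_rv=0$ if $u_r$ and $v_r$ have different indices. Then
\begin{equation}\label{e:prod}
uv=\sum_{r=0}^{k\wedge q}\Pred(u\cont{r}v)+\sum_{r=1}^{k\wedge q}u\star_rv.
\end{equation}
Indeed, if $u_1$ and $v_1$ have different indices, both sides equal $u\otimes v$. Otherwise, write $u_1v_1=(u_1v_1)^\circ+\varphi(u_1v_1)1$ and use induction. By linearity and continuity, \eqref{e:prod} extends to $u\in\cH_k$ and $v\in\EE_q$.

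\begin{lemma}\label{l:four}
Let $f=f^*\in\EE_q$ and $\kappa_4(f)=\varphi(f^4)-2\varphi(f^2)^2$. Then
\[
0\le\sum_{i=1}^{q-1}\alpha_i(f)^4+\sum_{i=1}^q\beta_i(f)^4-\kappa_4(f)\le2\,\iota(f)^2.
\]
In particular, $\Delta(f)\le C_q(|\kappa_4(f)|^{1/2}+\iota(f))$ and $|\kappa_4(f)|\le2\Delta(f)^2$.
\end{lemma}
\pf For $u=v=f$, the terms of \eqref{e:prod} have different lengths. So $\varphi(f^4)$ is the sum of their squared norms. Since $f=f^*$, the tensor $f\cont{q-i}f$ has matrix $\mA_i\mA_i^*$ in suitable bases. Its squared norm is $\alpha_i^4$, which equals $\|f\|_2^4$ for $i=0$ and $i=q$. For $i\ge1$, the projection $\Pred$ removes the orthogonal sum $\sum_jf^{[i,j]}\cont{q-i}(f^{[i,j]})^*$, whose squared norm is at most $\sum_j\|f^{[i,j]}\|_2^4$.

Similarly, $f\star_{q-i+1}f$ is given by the matrices $\mB_{i,j}\mB_{i,j}^*$ with their entries centered. Before centering, the squared norm is $\beta_i^4$. For each $j$, centering removes a positive scalar matrix of trace $\|f^{[i,j]}\|_2^2$. Hence it lowers the squared norm by at most $\sum_j\|f^{[i,j]}\|_2^4$. Finally, $\sum_{i,j}\|f^{[i,j]}\|_2^4\le\iota(f)^2$.\qed

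\section{Local semicircular limits for free U--statistics}

The next two propositions are proved in Section 6. In both, $f$ is compared with a second element $g$, and only $g$ is required to have small contractions. This is what allows us to avoid moment assumptions.

\begin{prop}[Resolvent bound]\label{p:res}
Let $f,g\in\EE_q$ with $f=f^*$ and $\|f\|_2=1$, and suppose that $\Delta(g)+\|f-g\|_2\le c_q$. Then, for every self--adjoint $Y\in\EE_{\le q-1}$,
\[
\big\|P_k\big((\zeta-f-Y)^{-1}\big)\big\|_2\le2\cdot8^q,\qquad k\ge0,\quad\zeta\in\C\setminus\R.
\]
\end{prop}

\begin{prop}[Approximate equation]\label{p:eq}
Let $f,g\in\EE_q$ with $f=f^*$ and $\|f\|_2=1$. Fix $\zeta\in\C\setminus\R$, and put $G=G_f(\zeta)$ and $\Lambda=\sup_k\|P_k((\zeta-f)^{-1})\|_2$. Then
\[
|G^2-\zeta G+1|\le C_q(1+\Lambda)^2\big(\Delta(g)+(1+\|g\|_\infty)\|f-g\|_2\big).
\]
\end{prop}

\noindent Together they give our central estimate.

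\begin{theorem}\label{t:G}
Let $F\in\cH_q$ be self--adjoint with unit variance, and assume $\delta(F)<c_q$. Then
\begin{equation}\label{e:G}
|G_F(\zeta)|\le2\cdot8^q,\qquad|G_F(\zeta)^2-\zeta G_F(\zeta)+1|\le C_q\,\delta(F),\qquad\zeta\in\C\setminus\R.
\end{equation}
Moreover, for every self--adjoint $Y\in\bigoplus_{k<q}\cH_k$, the law of $F+Y$ has a density bounded by $8^q$.
\end{theorem}
\pf There are self--adjoint $F_n\in\EE_q$ of unit variance converging to $F$ in $L^2$, and also in $L^4$ if $F\in L^4$. They satisfy $\limsup\delta(F_n)\le\delta(F)$. We approximate $Y$ in $L^2$ in the same way. Since Cauchy transforms are continuous on $L^2$, it is enough to prove \eqref{e:G} and the bound $|G_{F+Y}|\le2\cdot8^q$ for $F\in\EE_q$ and $Y\in\EE_{\le q-1}$.

Write $\delta=\delta(F)$; we may assume $0<\delta\le1$. By Propositions \ref{p:res} and \ref{p:eq}, we only need to find $g\in\EE_q$ such that
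\begin{equation}\label{e:g}
\Delta(g)+(1+\|g\|_\infty)\|F-g\|_2\le C_q\,\delta.
\end{equation}
If $|\varphi(F^4)-2|\le\delta^2$, take $g=F$ and apply Lemma \ref{l:four}.

Otherwise, $W_2(\mu_F,\SC)\le\delta^2$. Let $\chi(x)$ be the point of $[-2,2]$ closest to $x$, so that $\|F-\chi(F)\|_2\le\delta^2$. Choose a real polynomial $h$ with $|h-\chi|\le\delta^2$ on the spectrum of $F$, and set $g=P_q(h(F))$. This is a self--adjoint element of $\EE_q$. By \eqref{e:RX} and the relation $P_qF=F$,
\[
\|g\|_\infty\le12q,\qquad\|F-g\|_2\le2\delta^2,\qquad W_2(\mu_g,\SC)\le3\delta^2.
\]
Both $\mu_g$ and $\SC$ are supported in $[-12q,12q]$, so $|\kappa_4(g)|\le C_q\delta^2$. The function $\iota^{1/2}$ is a norm on $\cH_q$ bounded by $\sqrt q\,\|\cdot\|_2$, so $\iota(g)\le C_q\delta$. Lemma \ref{l:four} now gives \eqref{e:g}.\qed

\noindent{\bf Proof of Theorem \ref{t:main}, Parts (A) and (B).} If $\delta(F)<c_q$, Part (A) follows from Theorem \ref{t:G} and Lemma \ref{l:stab}. If not, the total variation bound holds as soon as $C_q\ge1/c_q$. For Part (B), recall that weak convergence together with convergence of the second moments implies convergence in $W_2$. Thus weak convergence gives $\delta(F_n)\to0$, and so does $\varphi(F_n^4)\to2$. In either case Part (A) applies. The converse follows from Scheff\'e's lemma.\qed

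\noindent Weak convergence does not imply convergence of the fourth moment. It does so after a negligible change of the sequence, and this gives an exact criterion.

\begin{corollary}\label{c:iff}
For a sequence as in Theorem \ref{t:main}{\rm(B)}, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\mu_{F_n}\to\SC$ weakly;
\item[\rm(ii)] $\mu_{F_n}\to\SC$ in total variation;
\item[\rm(iii)] $\mu_{F_n}$ is eventually absolutely continuous, and $p_{F_n}\to p_{\rm sc}$ in $L^s(\R)$ for all $s\in[1,\infty]$;
\item[\rm(iv)] there are self--adjoint $g_n\in\cH_q$ with $\|F_n-g_n\|_2\to0$ and $\varphi(g_n^4)\to2$.
\end{itemize}
\end{corollary}
\pf The first three conditions are equivalent by Theorem \ref{t:main}. Under (i), the elements $g_n=P_q(\chi(F_n))$ are bounded by $8q$ and satisfy $\|F_n-g_n\|_2\to0$, which gives (iv). Under (iv), Theorem \ref{t:main}(B) applies to $g_n/\|g_n\|_2$, which gives (i).\qed

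\begin{remark}{\rm
\begin{itemize}
\item[(a)] The free Fisher information of $F$ is a constant multiple of $\int p_F^3$. By (iii), it is eventually finite and converges to its semicircular value.
\item[(b)] Let $F=\sum_jX_j$ be a sum of free centered variables, with $\varphi(F^2)=1$. Part (A) gives $d_{TV}(\mu_F,\SC)\le C(\sum_j\varphi(X_j^4))^{1/2}$. See \cite{Ne,MS} for Berry--Esseen bounds for such sums in the Kolmogorov distance.
\end{itemize}}
\end{remark}

\section{Applications to multiple integrals and transfer principles}

\subsection{Free Poisson and Wigner integrals}

Let $\mathfrak M\in\{S,\hat N\}$ be defined on $\R^d$. We recall the construction in \cite[Section 3]{BP}. The variables $\mathfrak M(B)$ attached to disjoint sets are free. If consecutive sets among $B_1,\dots,B_l$ are disjoint, the integral of ${\bf 1}_{B_1}^{\otimes k_1}\otimes\cdots\otimes{\bf 1}_{B_l}^{\otimes k_l}$ is the ordered product of the monic orthogonal polynomials of degrees $k_i$ in the variables $\mathfrak M(B_i)$. Integrals of different orders are orthogonal, and $I_q^{\mathfrak M}$ extends to an isometry on $L^2((\R^d)^q)$. A kernel is mirror symmetric if $f(t_1,\dots,t_q)=\overline{f(t_q,\dots,t_1)}$, and its integral is then self--adjoint.

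\medskip

\noindent{\bf Proof of Theorem \ref{t:main}, Part (C).} Let $F=I_q^{\mathfrak M}(f)$. It suffices to approximate $F$ in $L^2$ by self--adjoint free degenerate U--statistics of order $q$ whose maximal influences tend to zero and whose fourth moments tend to $\varphi(F^4)$. After normalization, \eqref{e:G} then passes to the limit, and the proofs of (A) and (B) apply unchanged.

Consider the algebra generated by the $\mathfrak M(B)$, where $B$ runs over the dyadic cubes of side $2^{-n}$ in $[-n,n)^d$. Its $L^2$ space is spanned by the integrals of step kernels on this grid. So the conditional expectation of $F$ onto it is the integral of the averaged kernel. These conditional expectations converge to $F$ in $L^2$. Their fourth moments are at most $\varphi(F^4)$, and therefore converge to it by lower semicontinuity. We may thus assume that $f$ is a dyadic step kernel, in which case $F$ is bounded.

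Refine the grid into cubes $B_1,\dots,B_m$ of volume $v$, and let $\A_j$ be generated by $\mathfrak M(B_j)$. The integral of the indicator of $B_{j_1}\times\cdots\times B_{j_q}$ is a reduced word. It has length $q$ exactly when $j_i\ne j_{i+1}$ for all $i$. Hence $P_qF=I_q^{\mathfrak M}(f_v)$, where $f_v$ is obtained from $f$ by deleting all the other cells. As $v\to0$, we have $f_v\to f$ in $L^2$ and $\max_j\Inf_j(P_qF)=O(v)$. By \eqref{e:RX}, the $P_qF$ are uniformly bounded, so they also converge to $F$ in $L^4$.\qed

\begin{remark}\label{r:sharp}{\rm
\begin{itemize}
\item[(a)] Let $B$ have measure $\lambda\ge1$, and let $F=\lambda^{-1/2}\hat N(B)$. Then $\varphi(F^3)=\lambda^{-1/2}$, $\varphi(F^4)-2=\lambda^{-1}$, and $\mu_F$ has support $[\lambda^{-1/2}-2,\lambda^{-1/2}+2]$. The third moment shows that $d_{TV}(\mu_F,\SC)\ge c\lambda^{-1/2}$. The left endpoint shows that $\|p_F-p_{\rm sc}\|_{L^\infty}\ge c\lambda^{-1/4}$. Splitting $B$ makes the influences as small as we wish. For integer $\lambda$, the double Wigner integral $\lambda^{-1/2}\sum_{l\le\lambda}(s_l^2-1)$, with $s_l$ free standard semicircular variables, has the same law. Thus neither power of the fourth cumulant can be improved for $q=1,2$.
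\item[(b)] Bourguin and Peccati \cite{BP} constructed, for every $q\ge2$, kernels whose free Poisson integrals have a semicircular limit while their classical integrals have a Poisson limit. By Part (C), the free integrals in these examples have uniformly convergent densities, although the classical limit is discrete.
\end{itemize}}
\end{remark}

\subsection{A transfer principle for densities}

Fix $q\ge2$. Let $a_n:\{1,\dots,m_n\}^q\to\R$ be symmetric, vanish on diagonals, and satisfy $\sum a_n^2=1$. Set $T_n(x)=\sum a_n(j_1,\dots,j_q)\,x_{j_1}\cdots x_{j_q}$. Deya and Nourdin \cite{DN} showed that semicircular limits of such sums are universal. The next statement shows that this universality holds for densities.

\begin{corollary}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] Evaluated at independent standard Gaussian variables, $T_n$ converges in law to $\mathcal N(0,q!)$.
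\item[\rm(ii)] For every sequence $X$ of free, identically distributed, centered self--adjoint variables of unit variance, $T_n(X)$ eventually has a density, and this density converges to $p_{\rm sc}$ in $L^\infty(\R)$.
\end{itemize}
\end{corollary}
\pf Assume (i). By \cite{NP}, the contractions $a_n\cont{r}a_n$ tend to zero in $\ell^2$ for $1\le r\le q-1$. Suppose first that $X_1$ is bounded. For $T_n(X)\in\EE_q$ we have
\[
\alpha_i^2=\|a_n\cont{q-i}a_n\|,\qquad\iota\le q\,\|a_n\cont{q-1}a_n\|,\qquad\beta_i^4\le\varphi(X_1^4)\,\iota^2.
\]
For the middle bound, note that $\Inf_j=q\,(a_n\cont{q-1}a_n)(j,j)$. By Lemma \ref{l:four} the fourth moments tend to $2$, and Theorem \ref{t:main}(B) applies.

In general, replace each $X_j$ by a bounded, centered, unit variance function $X_j'$ of $X_j$ with $\|X_j-X_j'\|_2\le\varepsilon$. Then $\|T_n(X)-T_n(X')\|_2\le q\varepsilon$ for all $n$. So the law of $T_n(X)$ converges weakly to $\SC$. The influences are unchanged, and Theorem \ref{t:main}(B) gives (ii).

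Conversely, apply (ii) to semicircular variables. The $T_n(X)$ are then Wigner integrals, bounded by $q+1$ (see \cite{BS}), so all their moments converge. The transfer principle of \cite{KNPS} states that, for symmetric kernels, this is equivalent to (i).\qed

\section{Two proofs}

In this section, $\|\cdot\|$ denotes the Hilbert norm of a vector, or the norm of an operator between Hilbert spaces.

\subsection{Proof of Proposition \ref{p:res}}\label{ss:res}

\noindent{\it Preparation.} Fix an arbitrary unit vector $\xi\in H$. Put $V_{-1}=\{0\}$ and, for $k\ge0$,
\[
V_k=\overline{\EE_{\le k}\,\xi},\qquad K_j^k=V_k\ominus\overline{\A_jV_{k-1}},\qquad U_j^{k+1}=\overline{\A_jV_k}\ominus V_k,
\]
where bars denote closed spans. If $\xi=1$, then $K_j^k\subset e_jH$ and $U_j^{k+1}\subset E_jH$. The first lemma says that, for any $\xi$, the total defect in these inclusions is at most one.

\begin{lemma}\label{l:count}
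For every $k\ge0$,
\[
\sum_j\|E_jQ_{K_j^k}\|_{\HS}^2\le1,\qquad\sum_j\|e_jQ_{U_j^{k+1}}\|_{\HS}^2\le1.
\]
\end{lemma}
\pf Let $K,U_1,\dots,U_m$ be any closed subspaces of $H$, and let $U=\overline{U_1+\dots+U_m}$. We claim that
\begin{align}
\|e_j(Q_{\overline{\A_jK}}-Q_K)\|_{\HS}^2&\le\|E_jQ_K\|_{\HS}^2,\label{e:c1}\\
\sum_j\|E_j(Q_U-Q_{U_j})\|_{\HS}^2&\le\sum_j\|e_jQ_{U_j}\|_{\HS}^2.\label{e:c2}
\end{align}
Suppose first that $K$ and the $U_j$ have finite dimension. By \eqref{e:dim}, the left side of \eqref{e:c1} equals
\[
\dim_{\A_j}\overline{\A_jK}-\|e_jQ_K\|_{\HS}^2\le\dim K-\|e_jQ_K\|_{\HS}^2=\|E_jQ_K\|_{\HS}^2.
\]
Since $\sum_jE_j\le1$, the left side of \eqref{e:c2} is at most $\dim U-\sum_j\|E_jQ_{U_j}\|_{\HS}^2$. Now \eqref{e:c2} follows from $\dim U\le\sum_j\dim U_j$. In general, exhaust $K$ and the $U_j$ by finite dimensional subspaces. All the projections converge strongly, and the Hilbert--Schmidt norm is lower semicontinuous. This proves the claim.

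The space $\overline{\A_jV_{k-1}}$ reduces $\A_j$. Hence $\overline{\A_jV_k}=\overline{\A_jV_{k-1}}\oplus\overline{\A_jK_j^k}$, and so $U_j^{k+1}=\overline{\A_jK_j^k}\ominus K_j^k$. Also, $V_{k+1}\ominus V_k$ is the closed span of the spaces $U_i^{k+1}$, and $K_j^{k+1}$ is the orthogonal complement of $U_j^{k+1}$ in it. Therefore \eqref{e:c1} and \eqref{e:c2} give
\[
\sum_j\|E_jQ_{K_j^{k+1}}\|_{\HS}^2\le\sum_j\|e_jQ_{U_j^{k+1}}\|_{\HS}^2\le\sum_j\|E_jQ_{K_j^k}\|_{\HS}^2.
\]
For $k=0$, the last sum is $\sum_j\|E_j\xi\|^2\le1$.\qed

\noindent We now turn this count into a lower bound that is unaffected by terms of lower order.

\begin{lemma}\label{l:low}
There is a contraction $M$ on $\cH_q$, depending on $\xi$ and commuting with every $E_j$, such that, for all $g\in\EE_q$ and all $j$,
\[
\dist\big((E_jg)\,\xi,\ V_{q-1}\big)\ge8^{-q}\|E_jMg\|,\qquad\|g-Mg\|\le C_q\,\Delta(g)^{1/2}.
\]
\end{lemma}
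\pf An operator on $\cH_k$ that commutes with every $E_j$ also acts on each $\cH_l$, $l\ge k$, through the last $k$ letters. We use the same symbol for this action. We construct contractions $M_k$ of this kind on $\cH_k$, and projections $\Pi_{k,j}$ on $e_j\cH_k$, such that, for all $j$,
\begin{align}
\dist(g\xi,V_{k-1})&\ge8^{-k}\|M_kg\|,&&g\in E_j\EE_k,\tag{I$_k$}\\
\dist(g\xi,\overline{\A_jV_{k-1}})&\ge\tfrac12\,8^{-k}\|(1-\Pi_{k,j})M_kg\|,&&g\in e_j\EE_k.\tag{II$_k$}
\end{align}
Property (II$_0$) holds with $M_0=1$ and $\Pi_{0,j}=0$.

\medskip

\noindent{\it Step 1: from {\rm(II$_k$)} to {\rm(I$_{k+1}$)}.} On $\cH_{k+1}=\bigoplus_j\HH_j\otimes e_j\cH_k$, we will set
\[
M_{k+1}=(1-\Theta_k)(1-\Pi_k)M_k,\qquad\Pi_k=\bigoplus_j1\otimes\Pi_{k,j},\qquad\Theta_k=\bigoplus_j\Theta_{k,j},
\]
for projections $\Theta_{k,j}$ chosen as follows. Fix $j$, and write $K=K_j^k$ and $\theta_j=\|E_jQ_K\|_{\HS}^2$. By Lemma \ref{l:count}, $\sum_j\theta_j\le1$. If $\theta_j>1/8$, we take $\Theta_{k,j}=1$, and there is nothing to prove for this $j$. Assume from now on that $\theta_j\le1/8$.

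Consider the multiplication map $\Phi(y\otimes v)=yv$, for $y\in\A_j$ and $v\in K$. It is densely defined on $L^2(\A_j)\otimes K$, with values in $H=L^2(\A_j)\otimes e_jH$. Write $\Phi=\Phi_0+\Phi_1$, where
\[
\Phi_0(y\otimes v)=y\otimes e_jv,\qquad\Phi_1(y\otimes v)=y\,E_jv.
\]
The operator $\Phi_0$ is bounded, and $\|\Phi_0u\|\ge(1-\theta_j)^{1/2}\|u\|\ge\frac34\|u\|$. Take orthonormal bases $(v_b)$ of $K$ and $(w_a)$ of $e_jH$, and expand $E_jv_b=\sum_ax_{ba}\otimes w_a$. Then $\Phi_1$ is right multiplication by the matrix $[x_{ba}]$, whose squared $L^2$ norm for $\varphi\otimes\Tr$ is $\theta_j$. Thus $\Phi_1$ and $\Phi$ extend to closed operators with a common domain, which intertwine the left actions of $\A_j$.

Let $Z_j$ be the spectral subspace of $|\Phi|$ for $[0,1/4]$. It is a submodule, and
\begin{equation}\label{e:Phi}
\|\Phi u\|\ge\tfrac14\dist(u,Z_j)
\end{equation}
for all $u$ in the domain. On $Z_j$ we have $\|\Phi_1u\|\ge\frac12\|u\|$, that is, $Q_{Z_j}\le4|\Phi_1Q_{Z_j}|^2$. Taking traces gives $\dim_{\A_j}Z_j\le4\theta_j$.

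By \eqref{e:span}, the vectors $Q_K(g\xi)$ with $g\in e_j\EE_k$ are dense in $K$. Their norms are the distances in (II$_k$). So there is a contraction $\Gamma:K\to e_j\cH_k$ with
\[
\Gamma Q_K(g\xi)=\tfrac12\,8^{-k}(1-\Pi_{k,j})M_kg.
\]
Let $Z_j'$ be the closure of $(1\otimes\Gamma)Z_j$ in $L^2(\A_j)\otimes e_j\cH_k$. Then
\begin{equation}\label{e:Zj}
\dim_{\A_j}Z_j'\le4\theta_j\le\tfrac12.
\end{equation}
Let $P^\circ$ be the projection of $L^2(\A_j)$ onto $\HH_j$. We define $\Theta_{k,j}$ as the projection onto the closure of $(P^\circ\otimes1)Z_j'$.

To check (I$_{k+1}$), let $g=\sum_ly_lg_l$ with centered $y_l\in\A_j$ and $g_l\in e_j\EE_k$. Put $u=\sum_ly_l\otimes Q_K(g_l\xi)$. Then $g\xi-\Phi u$ lies in $\overline{\A_jV_{k-1}}$, and the range of $\Phi$ is orthogonal to this space. Since $V_k=\overline{\A_jV_{k-1}}\oplus K$, inequality \eqref{e:Phi} yields
\[
\dist(g\xi,V_k)=\inf_{v\in K}\|\Phi(u-1\otimes v)\|\ge\tfrac14\dist(u,\ Z_j+1\otimes K).
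\]
Now apply the contraction $P^\circ\otimes\Gamma$. It annihilates $1\otimes K$, maps $Z_j$ into the range of $\Theta_{k,j}$, and maps $u$ to $\frac12 8^{-k}(1-\Pi_k)M_kg$. This proves (I$_{k+1}$).

\medskip

\noindent{\it Step 2: from {\rm(I$_k$)} to {\rm(II$_k$)}, for $k\ge1$.} On the external direct sum $\bigoplus_iU_i^k$, define $\Sigma u=\sum_iu_i$. The vectors $E_iu_i$ are mutually orthogonal, so
\[
\|\Sigma u\|^2\ge\tfrac12\Big\|\sum_iE_iu_i\Big\|^2-\Big\|\sum_ie_iu_i\Big\|^2=\tfrac12\|u\|^2-\Big(\tfrac12\sum_i\|e_iu_i\|^2+\Big\|\sum_ie_iu_i\Big\|^2\Big).
\]
By Lemma \ref{l:count}, the quadratic form in parentheses has trace at most $3/2$. It is at least $\frac14\|u\|^2$ on the spectral subspace $Z$ of $|\Sigma|$ for $[0,1/2]$. Hence $\dim Z\le6$. Moreover, $\|\Sigma u\|\ge\frac12\dist(u,Z)$ for all $u$.

By \eqref{e:span}, the vectors $(1-Q_{V_{k-1}})(g\xi)$ with $g\in E_i\EE_k$ are dense in $U_i^k$. By (I$_k$), sending such a vector to $8^{-k}M_kg$ defines a contraction $U_i^k\to E_i\cH_k$. Let $Z'\subset\cH_k$ be the image of $Z$ under the direct sum of these contractions. Then $\dim Z'\le6$, and
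\[
\dist(g\xi,V_{k-1})\ge\tfrac12\,8^{-k}\dist(M_kg,Z'),\qquad g\in\EE_k.
\]
Let $g\in e_j\EE_k$ and $g'\in E_j\EE_k$. Since $e_jM_k(g+g')=M_kg$, we get
\[
\dist((g+g')\xi,V_{k-1})\ge\tfrac12\,8^{-k}\dist(M_kg,e_jZ').
\]
Take the infimum over $g'$ and use \eqref{e:span}. This gives (II$_k$) with $\Pi_{k,j}=Q_{e_jZ'}$.

\medskip

\noindent{\it Step 3: the size of the projections.} Set $M=M_q$. The first inequality of the lemma is (I$_q$). Since $M$ is the product of the projections $1-\Pi_k$ and $1-\Theta_k$, telescoping gives
\begin{equation}\label{e:tel}
\|g-Mg\|\le\sum_{k=1}^{q-1}\|\Pi_kg\|+\sum_{k=0}^{q-1}\|\Theta_kg\|,\qquad g\in\EE_q.
\end{equation}
We use an elementary fact. If $P$ is a projection and $N$ is a closed subspace with $\|(1-P)Q_N\|^2\le\frac12$, then
\begin{equation}\label{e:angle}
\|Q_{PN}u\|^2\le2\|Q_Nu\|^2\qquad\text{whenever }Pu=u.
\end{equation}
Indeed, for $z\in N$ we have $|\langle u,Pz\rangle|=|\langle Q_Nu,z\rangle|\le\sqrt2\,\|Q_Nu\|\,\|Pz\|$.

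In Step 2, $\sum_j\|E_jQ_{Z'}\|_{\HS}^2\le6$. So \eqref{e:angle} applies to $P=e_j$ and $N=Z'$ for all but at most $12$ indices $j$. Each exceptional index contributes at most $\|g^{[q-k,j]}\|^2\le\iota(g)$ to $\|\Pi_kg\|^2$. The operator $1\otimes Q_{Z'}$ multiplies $\mA_{q-k}(g)$ on the right by a projection of rank at most $6$. By H\"older's inequality,
\[
\|\Pi_kg\|^2\le2\|(1\otimes Q_{Z'})g\|^2+12\,\iota(g)\le2\sqrt6\,\alpha_{q-k}(g)^2+12\,\iota(g).
\]
In Step 1, at most $8$ indices have $\theta_j>1/8$. For the others, \eqref{e:dim} and \eqref{e:Zj} show that \eqref{e:angle} applies to $P=P^\circ\otimes1$ and $N=Z_j'$. The operator $1\otimes Q_{Z_j'}$ multiplies $\mB_{q-k,j}(g)$ on the right by a projection of trace at most $4\theta_j$. By the H\"older and Cauchy--Schwarz inequalities,
\[
\|\Theta_kg\|^2\le2\sum_j(4\theta_j)^{1/2}\|\mB_{q-k,j}(g)\|_4^2+8\,\iota(g)\le4\,\beta_{q-k}(g)^2+8\,\iota(g).
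\]
Inserting these bounds in \eqref{e:tel} completes the proof.\qed

\noindent{\it The resolvent.} Let $f,g,Y$ be as in the proposition. Put $F=f+Y$ and $R=(\zeta-F)^{-1}$, and apply Lemma \ref{l:low} to $\xi=R/\|R\|_2$. If $c_q$ is small enough, then, for every index $i$,
\begin{equation}\label{e:half}
\|e_iMf\|\ge\|g\|-\|E_ig\|-\|g-Mg\|-\|f-g\|\ge1-2\|f-g\|-C_q\Delta(g)^{1/2}\ge\tfrac12.
\end{equation}

For $\eta\in H$ and $x\in\A_l$, we have the commutation relation
\[
E_j(\eta x)-(E_j\eta)x={\bf 1}_{\{l=j\}}\big(\varphi(\eta)\,x-\varphi(\eta x)\,1\big).
\]
Both sides vanish when $\eta$ is a reduced word of length at least two, or a letter of index different from $l$. The remaining cases $\eta=1$ and $\eta\in\HH_l$ are immediate. By iteration, for a reduced word $x_1\cdots x_k$ with indices $j_1,\dots,j_k$, the difference $E_j(\eta x_1\cdots x_k)-(E_j\eta)x_1\cdots x_k$ equals
\[
\sum_{s:\,j_s=j}\big(\varphi(\eta x_1\cdots x_{s-1})\,x_s\cdots x_k-\varphi(\eta x_1\cdots x_s)\,x_{s+1}\cdots x_k\big).
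\]
Only the first term with $s=1$ has length $k$. Consequently,
\begin{equation}\label{e:comm}
E_j(\eta F)-(E_j\eta)F\in\varphi(\eta)\,E_jf+\EE_{\le q-1}.
\end{equation}

Let $\mathcal C_i=(\EE_{\le q-1}+E_i\EE_q)R$. This space contains $R$, and by \eqref{e:span} it is stable under left multiplication by $\A_i$. If $\eta=\psi R\in\mathcal C_i$, then
\[
(E_j\eta)(\zeta-F)=E_j\psi+E_j(\eta F)-(E_j\eta)F.
\]
In view of \eqref{e:comm}, this has two consequences. First, $E_j\eta\in\mathcal C_j$ for every $j$. Second, if $j\ne i$, then $E_j\psi\in\EE_{\le q-1}$, and so $E_j\eta\in\varphi(\eta)(E_jf)R+V_{q-1}$. Lemma \ref{l:low} and \eqref{e:half} now give
\begin{equation}\label{e:key}
\|\eta\|^2\ge\sum_{j\ne i}\|E_j\eta\|^2\ge64^{-q}|\varphi(\eta)|^2\,\|R\|_2^2\,\|e_iMf\|^2\ge\frac{|\varphi(\eta)|^2\,\|R\|_2^2}{(2\cdot8^q)^2},\qquad\eta\in\mathcal C_i.
\end{equation}

For a letter $y$ of index $j$, we have $L_y\eta=e_j(y^*E_j\eta)$. Hence $L_y$ maps every $\mathcal C_i$ into $\mathcal C_j$. For a reduced word $w=y_1\cdots y_k$, it follows that $L_wR=L_{y_k}\cdots L_{y_1}R$ belongs to some $\mathcal C_i$. Moreover, $\varphi(L_wR)=\langle R,w\rangle$.

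Let $w$ run over a finite orthonormal family of reduced words of length $k$. Bessel's inequality gives $\sum_w\|L_wR\|^2\le\|R\|_2^2$. Summing \eqref{e:key} over $\eta=L_wR$ and dividing by $\|R\|_2^2$, we obtain
\[
\sum_w|\langle R,w\rangle|^2\le(2\cdot8^q)^2.
\]
By the Gram--Schmidt procedure in each $\A_j$, every element of $\EE_k$ lies in the span of such a family. Hence $\|P_kR\|\le2\cdot8^q$.\qed

\subsection{Proof of Proposition \ref{p:eq}}\label{ss:eq}

\noindent{\it Preparation.} Put $R=(\zeta-f)^{-1}$, $R_k=P_kR$ and $L=L_g$. For $h\in\EE_q$, define
\[
D_h=L(Rh)-(LR)h.
\]
Since $R(\zeta-f)=1$ and $L1=0$, we have $(LR)(\zeta-f)=D_f$. Therefore
\begin{equation}\label{e:id}
\langle R,g\rangle=\varphi(LR)=\varphi(D_fR).
\end{equation}

Expand $Rh$ by \eqref{e:prod}. We label each term by the number $a$ of letters of $R$ that it leaves untouched. The terms are $\Pred(R_{a+r}\cont{r}h)$ and $R_{a+r+1}\star_{r+1}h$, and both have length $a+q-r$. There are three cases.
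\begin{itemize}
\item[--] If $a>q$, their images under $L$ are the corresponding terms of $(LR)h$.
\item[--] If $a=q$, the same is true with one exception. In the first term, $\Pred$ forces the letters in positions $q$ and $q+1$ to have different indices, and there is no such constraint in $(LR)h$.
\item[--] If $a<q$, there is no corresponding term in $(LR)h$, and $L$ annihilates both terms unless $r\le a$. The projection $\Pred$ can be omitted, because it concerns positions $a$ and $a+1\le q$, and $g$ is reduced.
\end{itemize}
We conclude that
\[
D_h=\sum_{0\le r\le a\le q-1}(T_{a,r}+T'_{a,r})-\sum_{r=0}^{q-1}T''_r,
\]
where
\[
T_{a,r}=L(R_{a+r}\cont{r}h),\quad T'_{a,r}=L(R_{a+r+1}\star_{r+1}h),\quad T''_r=L(1-\Pred)(R_{q+r}\cont{r}h).
\]
All these vectors have length at most $q$. The main term is $T_{0,0}=G\,\langle h,g\rangle1$.

\medskip

\noindent{\it The remaining terms.} Let $\phi$ be a unit vector of $\HH^{\otimes(a-r)}$. Let $h_\phi$ be obtained by pairing the last $a-r$ factors of $h$ with $\phi$. This operation multiplies $\mA_r(h)$ and $\mB_{r+1}(h)$ on the right by scalar contractions, so it does not increase their $L^p$ norms. Use an orthonormal basis $(u)$ for the $r$ contracted factors of $R$, and the adjoint basis $(u^*)$ for those of $h$. The definitions then give
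\begin{align*}
\langle T_{a,r},\phi\rangle&=\Tr\big(\mA_a(R_{a+r})\,\mA_r(h_\phi)\,\mA_a(g)^*\big),\\
\langle T'_{a,r},\phi\rangle&=\sum_j(\varphi\otimes\Tr)\big(\mB_{a+1,j}(R_{a+r+1})\,\mB_{r+1,j}(h_\phi)\,\mB_{a+1,j}(g)^*\big).
\end{align*}
In the second line, the centering in $\star_{r+1}$ disappears because the letters of $g$ are centered. Apply H\"older's inequality with exponents $(2,4,4)$ or $(2,2,\infty)$, together with Lemma \ref{l:op}. This yields
\begin{align*}
\|T_{a,r}\|&\le\Lambda\min\big\{\alpha_r(h)\,\alpha_a(g),\ \|h\|_2\|g\|_2\big\},&&1\le r\le a\le q-1,\\
\|T'_{a,r}\|&\le\Lambda\min\big\{\beta_{r+1}(h)\,\beta_{a+1}(g),\ \|h\|_2\|g\|_\infty\big\},&&0\le r\le a\le q-1.
\end{align*}
If $r=0<a$, then $\mA_0(h_\phi)$ is a single row, of norm at most $\|\mA_{q-a}(h)\|_\infty$. Hence
\[
\|T_{a,0}\|\le\Lambda\,\alpha_{q-a}(h)\,\alpha_a(g)\le\Lambda\|h\|_2\|g\|_2,\qquad1\le a\le q-1.
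\]
Finally, $T''_r=\sum_jL_{g^{[q,j]}}\big(R_{q+r}^{[q,j]}\cont{r}h^{[r+1,j]}\big)$. The $j$th summand lies in $E_jH$, so the summands are orthogonal, and
\[
\|T''_r\|\le\Lambda\max_j\|g^{[q,j]}\|_2\,\|h^{[r+1,j]}\|_2.
\]

\medskip

\noindent{\it Conclusion.} Apply these bounds first with $h=g$ and then with $h=f-g$:
\[
\big\|D_g-G\,\|g\|_2^2\,1\big\|\le C_q\Lambda\,\Delta(g),\qquad\|D_{f-g}\|\le C_q\Lambda\,\|g\|_\infty\|f-g\|_2.
\]
Every $D\in\bigoplus_{k\le q}\cH_k$ satisfies $|\varphi(DR)|\le\sqrt{q+1}\,\Lambda\|D\|$. Since $D_f=D_g+D_{f-g}$ and $\varphi(R)=G$, identity \eqref{e:id} gives
\[
\big|\langle R,g\rangle-G^2\|g\|_2^2\big|\le C_q\Lambda^2\big(\Delta(g)+\|g\|_\infty\|f-g\|_2\big).
\]
On the other hand, $\zeta G-1=\langle R,f\rangle$, which differs from $\langle R,g\rangle$ by at most $\Lambda\|f-g\|_2$. Also, $|G|\le\Lambda$ and $\big|\,\|g\|_2^2-1\big|\le(1+\|g\|_\infty)\|f-g\|_2$. The proposition follows.\qed

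\end{document}
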